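# Exact Limits of Static and Dynamic Robust PCA with Data-Dependent Outliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robust PCA (RPCA) separates low-rank data from sparse outliers. In its dynamic version, the subspace of the preceding frames is also available. We study both problems when the subspace is random, its dimension is proportional to the ambient dimension, and each entry is corrupted by an arbitrary rule that may depend on its true value, as when a foreground object hides a pixel. (i) We find the smallest error attainable by any algorithm made of a bounded number of entrywise maps, matrix products and singular value thresholdings, and the exact condition for this error to vanish. (ii) We find the sharp threshold for exact recovery by Principal Component Pursuit (PCP), with or without subspace knowledge, for every regularization parameter. (iii) We show that dependence on the data changes the answer. If foreground and background pixels have the same distribution, PCP tolerates at most a fraction $2-\sqrt2$ of occluded entries, while the optimal iteration tolerates any fraction below one at small enough linear rank.

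## I. Introduction

Robust PCA asks for a low-rank matrix $L$ from a copy $Y$ in which some entries are wrong [1]. In video analytics, $L$ is the background and the wrong entries are the foreground. Dynamic RPCA, or robust subspace tracking, lets the column space of $L$ change with time and uses the old subspace to find the new one [2]–[4].

The first question about any RPCA method is how many outliers it tolerates. Narayanamurthy and Vaswani [2] compare methods through sufficient conditions, which hold up to constants and logarithms. Simulations show a sharp boundary between success and failure at ranks proportional to the dimension. The boundary moves when the signs of the outliers depend on $L$ [1]. This paper computes that boundary for the convex program, and also for the best algorithm in a large class.

### A. Notation and Problem Setting

*Notation.* We write $M'$ for the transpose and $\|M\|$, $\|M\|_F$, $\|M\|_*$ for the operator, Frobenius and nuclear norms. The norms $\|M\|_1$, $\|M\|_\infty$, the absolute value $|M|$ and the product $\circ$ are entrywise. The all-ones matrix is $\mathbf 1$. The support function of a set $K$ is $h_K(H)=\sup_{W\in K}\langle W,H\rangle$.

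The clipping $S_t$ replaces each singular value $\sigma$ by $\min(\sigma,t)$. It is the Euclidean projection onto an operator norm ball, and $M-S_t(M)$ is singular value thresholding. A *Gaussian matrix* has independent $N(0,1)$ entries. "Whp" means with probability tending to one. Constants may depend on the model but never on $n$.

*Problem statement.* The true data is the $n\times d$ matrix $L=P[a_1,\dots,a_d]$, where $P$ has $r$ orthonormal columns. We observe $Y=L+X$ and an $n\times k$ orthonormal matrix $P_*$. Let $\Phi=I-P_*P_*'$.

- In the *dynamic* problem, $k=r$ and $P_*=[P_{\rm fix},P_{\rm ch}]$ is the previous subspace. As in [2], $r_{\rm ch}$ of its directions rotate by an angle $\theta\in(0,\pi/2]$:
$$P=[P_{\rm fix},\;P_{\rm ch}\cos\theta+P_{\rm new}\sin\theta].$$
- In the *static* problem, $k=0$, $P=P_{\rm new}$ and $r_{\rm ch}=r$.

**Model 1.1.**

1. $(k,r_{\rm ch},d)/n\to(\kappa,\beta,\gamma)$, with $\kappa+\beta<1$ and $0<\beta<\gamma$.
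2. $[P_*,P_{\rm new}]$ is a uniformly random orthonormal matrix. Independently, the $a_t$ are i.i.d. $N(0,\Lambda)$, with $\Lambda$ diagonal and $\operatorname{tr}\Lambda/n\to1$. The fixed and the changing coordinates are split into finitely many groups with sizes proportional to $n$. On each group $\Lambda$ equals a fixed positive constant.
3. Given these, the $Y_{ij}$ are independent. The law of $Y_{ij}$ is a fixed, arbitrary, measurable function of $L_{ij}$, called the *channel*.

Each $L_{ij}$ is asymptotically $N(0,1)$. Throughout, $\ell$ is a standard normal scalar, $y$ is the channel output for input $\ell$, and $\varsigma=\operatorname{sgn}(y-\ell)\in\{-1,0,1\}$. The standard normal $z$ is independent of both.

### B. Related Work and our Contributions

*Related work.* Table I summarizes earlier results, and Sec. III gives details.

**Table I.** Guarantees for RPCA, ignoring incoherence parameters and condition numbers.

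| Result | Outliers | Type of statement |
|---|---|---|
| AltProj [5] | any support, $c/r$ per row and column | sufficient |
| ReProCS, NORST [2], [3] | $c/r$ per column, $c$ per row, large values | sufficient |
| PCP, modified-PCP [1], [4], [6] | uniform support, $r\lesssim n/\log^2n$ | sufficient |
| Convex demixing [7], [8] | sparse in a random basis of $\mathbb R^{nd}$ | sharp |
| **Theorems 2.3 and 2.4** | **any channel, $r$ linear in $n$** | **sharp** |

*Contributions.* Theorem 2.3 gives the exact optimum over a class of algorithms, convex or not. Theorem 2.4 gives the exact-recovery threshold of PCP and modified-PCP for biased and data-dependent outliers. Corollary 2.5 applies it to tracking. Both theorems rest on Theorem 5.1, which describes what happens when entrywise and spectral operations are interleaved.

### C. The need for a data-dependent outlier model

A foreground value $f$ replaces the background value, so the outlier is $f-L_{ij}$. Its sign is negatively correlated with $L_{ij}$, and it is biased if the foreground is bright or dark. Corollary 2.6 shows that this dependence changes the threshold at leading order.

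### D. Paper Organization

Sec. II states the results and Sec. III discusses earlier work. Sec. IV explains the proof, which is given in Sec. V. Sec. VI concludes. The appendices prove Theorem 5.1 and three lemmas, and list the standard facts (F1)–(F6) that we use.

## II. The Algorithms and their Guarantees

### A. The algorithms

Modified-PCP [4], which is PCP when $k=0$, is the program
$$\min_M\ \sqrt n\,\|\Phi M\|_*+\tau\|Y-M\|_1,\qquad \tau>0.\tag{1}$$

**Definition 2.1.** A *thresholding–SVD algorithm* performs finitely many steps, none of which depends on $n$. Each step makes an $n\times d$ matrix from earlier ones $M_1,\dots,M_m$, which may include auxiliary independent Gaussian matrices.

- An *entrywise step* applies $\psi(M_1,\dots,M_m,Y)$ to every entry. Here $\psi$ is measurable, Lipschitz in its first $m$ arguments uniformly in the last, and $\psi(0,\cdot)$ is bounded.
- A *matrix step* starts from $\Phi$ and the matrices $S_t(M_i/\sqrt n)$, for any constant $t$. It applies finitely many linear combinations, transposes, products and clippings, and multiplies the result by $\sqrt n$.

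The class contains any fixed number of Douglas–Rachford iterations for PCP, as well as nonconvex schemes that alternate entrywise and spectral shrinkage. We show that the following turbo iteration [10], [11] is optimal in it.

> **Algorithm 1.** Set $R=0$ and repeat:
> 1. Estimate each $L_{ij}$ from $(R_{ij},Y_{ij})$. Subtract the multiples of $\mathbf 1$ and $R$ that make the estimate uncorrelated with $\mathbf 1$ and with the noise in $R$. Call the result $B$.
> 2. Compute $\hat L$ from $B$ by a matrix step designed for white Gaussian noise. Subtract the multiple of $B$ that makes $\hat L$ uncorrelated with the noise in $B$. Call the result $R$.

### B. Assumptions and Main Results

**Definition 2.2.**

1. Let $e_1(p)$ be the infimum of $\lim \mathbb E\|F-L\|_F^2/(nd)$ over matrix steps $F$ applied to $\sqrt p\,L+Z_0,Z_1,\dots,Z_m$, where the $Z_i$ are independent Gaussian matrices. Let $e_2(s)=\mathbb E\operatorname{Var}(\ell\mid y,\sqrt s\,\ell+z)$. Put
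$$\varphi_i(x)=1/e_i(x)-1-x.$$
2. Let $x_\pm=|\sqrt{1-\kappa-\beta}\pm\sqrt{\gamma-\beta}|$. Let $\mu$ have density $\sqrt{(x_+^2-x^2)(x^2-x_-^2)}/(\pi\gamma x)$ on $[x_-,x_+]$. For $t\in[0,\infty]$ put
$$a(t)=\int x\min(tx,1)\,d\mu,\qquad u(t)=\frac\beta\gamma+\int\min(tx,1)^2\,d\mu .$$
3. Let $\chi=\lim \sqrt n\,\mathbb E\|\Phi L\|_*/(nd)$. It satisfies $0<\chi\le\sqrt{\beta/\gamma}$.
4. A function $\omega(\ell,\varsigma,z)$ is *admissible* if
$$|\omega|\le\tau,\qquad \omega=\tau\varsigma\ \text{ when }\varsigma\ne0,\qquad \mathbb E\omega=0,\qquad \mathbb E\ell\omega=\chi .$$
5. Taking $\Psi=0$ if no function is admissible, let
$$\Psi=\sup_{t,\ \omega\text{ admissible}}\ \frac{\chi^2+a(t)^2+(\mathbb Ez\omega)^2}{\max\{u(t),\ \mathbb E\omega^2\}}.$$

The function $e_1$ involves no outliers; denoising problems of this kind are studied in [13]. The function $e_2$ involves no matrices. The limits above exist by Theorem 5.1.

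**Theorem 2.3 (the best algorithm).** Assume Model 1.1 and $e_2(0)>0$. Set
$$s_0=0,\qquad p_j=\varphi_2(s_j),\qquad s_{j+1}=\varphi_1(p_j).$$
Over all thresholding–SVD algorithms,
$$\inf\ \lim_{n\to\infty}\frac{\mathbb E\|\hat L-L\|_F^2}{nd}\;=\;e_*:=\lim_{j\to\infty}\frac1{1+s_j+p_j}.$$
Algorithm 1 approaches this value. Moreover, $e_*=0$ if and only if $\varphi_1(\varphi_2(s))>s$ for every $s\ge0$.

**Theorem 2.4 (the convex program).** Assume Model 1.1 and $\sup_\ell\Pr(\varsigma\neq0\mid\ell)<1$.

1. If $\Psi>1$, then whp $L$ is the unique solution of (1).
2. If $\Psi<1$, then whp $L$ is not a solution of (1).

In the first case recovery is stable. For every $\zeta>0$ there is $C_\zeta$ such that, for large $n$, the following holds with probability at least $1-\zeta$. For every matrix $V$, every solution $\hat L$ of (1) with data $Y+V$ satisfies
$$\sqrt n\,\|\hat L-L\|_*+\|\hat L-L\|_1\le C_\zeta\|V\|_1 .$$

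**Corollary 2.5 (tracking).** Consider a fixed number of windows of $d$ frames, with $\gamma>\kappa$. At the start of each window the subspace changes as in Model 1.1, and the channel is as in Theorem 2.4. Starting from the exact initial subspace, solve (1) on each window, taking as $P_*$ the column space of the preceding solution. If $\Psi>1$, all frames and subspaces are recovered exactly whp. If $\Psi<1$, the first window fails whp.

*Proof.* Since $d\ge r$, the column spaces of $L$ and $P$ agree almost surely. Apply Theorem 2.4 to each window in turn. ∎

### C. Discussion

*Occlusions.* Suppose that each entry is replaced, with probability $\rho\in(0,1)$, by an independent foreground value $f\sim N(0,v^2)$, $v>0$.

**Corollary 2.6.** Let $\rho_*=\sqrt{1+v^2}/(1+\sqrt{1+v^2})$, which is $2-\sqrt2$ for $v=1$.

1. If $\rho>\rho_*$, then (1) fails whp for all $\kappa,\beta,\gamma,\tau$.
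2. If $\rho<\rho_*$, static PCP with $\tau=1/(1+\sqrt\gamma)$ succeeds whp for all small enough $\beta$.
3. For every $\rho<1$, the static problem has $e_*=0$ when $\beta\le c_\gamma(1-\rho)^2$, where $c_\gamma>0$ depends only on $\gamma$.

*Proof.* We have $\mathbb E\,\ell\operatorname{sgn}(f-\ell)=-\sqrt{2/\pi}/\sqrt{1+v^2}$. Hence an admissible $\omega$ satisfies
$$\chi=\mathbb E\ell\omega\le\tau\sqrt{2/\pi}\,\big(1-\rho-\rho/\sqrt{1+v^2}\big).$$
This is impossible for $\rho>\rho_*$, which proves part 1.

For part 2, take $\omega=\tau(b\operatorname{sgn}\ell+(1-b)\operatorname{sgn}z)$ when $\varsigma=0$, with $b$ chosen so that $\mathbb E\ell\omega=\chi$. As $\beta\to0$, $b$ tends to a number in $(0,1)$, so $\mathbb Ez\omega$ stays bounded away from zero. Take $t=(\mathbb E\omega^2)^{1/2}\le\tau$. Then $tx_+\le1$, so $a(t)-t\to0$ and $u(t)-t^2\to0$. Thus $\Psi>1$ for small $\beta$.

For part 3, let $m=\mathbb E[\ell\mid\sqrt s\ell+z]$ and $\delta=2(1-\rho)^2/\pi$. The correlation of $\operatorname{sgn}(y-m)$ with $\ell-m$ is $\sqrt\delta$. So $e_2(s)\le(1-\delta)/(1+s)$ and $\varphi_2(s)\ge\delta(1+s)$.

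Now threshold the singular values of $L+Z_0/\sqrt p$ at $t=2(1+\sqrt\gamma)\sqrt{n/p}$. Whp the error has rank at most $2r$ and operator norm at most $2t$. Hence $e_1(p)\le C_\gamma\beta/p$. If $\beta\le\delta/(3C_\gamma)$, then $\varphi_1(\varphi_2(s))\ge2s+1$. ∎

*What the previous subspace buys.* The term $\beta/\gamma$ in $u(t)$ counts only the changed directions. The angle $\theta$ and the eigenvalues of $\Lambda$ enter $\Psi$ only through $\chi$. Outlier magnitudes do not enter $\Psi$ at all.

*Limitations.* The results are asymptotic, and the data model is random. Corruptions are independent across entries given $L$, so the slowly moving objects allowed in [2] are not covered. Corollary 2.5 assumes known change times. Algorithm 1 needs the model parameters. The lower bound of Theorem 2.3 applies to the class in Definition 2.1, not to all polynomial-time algorithms.

## III. Discussion of Related Work

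*Sufficient conditions.* The guarantees in [1]–[6] allow deterministic incoherent subspaces, and [2], [3], [5] allow deterministic supports. Our results do not subsume them. In the other direction, none of them covers a constant outlier fraction at linear rank or locates a threshold.

*Sharp thresholds.* McCoy and Tropp [7] and Amelunxen et al. [8] obtain sharp results after rotating one component uniformly in the whole space of matrices. As noted in [7], this differs from rotating its row and column spaces. Their formula depends only on the rank and the outlier fraction, and at small rank it predicts success for every $\rho<1$. Corollary 2.6 shows that it does not extend to occlusions.

*Message passing.* Kabashima et al. [9] give statistical physics predictions for RPCA. Turbo iterations and their state evolution appear in [10], [11], and [12] studies linear-rank denoising in additive i.i.d. non-Gaussian noise. We claim no priority for Algorithm 1 or for its analysis in the additive case. Theorem 2.3 treats every channel, allows subspace knowledge, and proves a matching lower bound. It follows the spirit of the optimality results in [14], [15], whose matrix models have bounded rank.

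*Techniques.* Our diagrams are graph matrices [16], used to analyze iterative algorithms in [17]. The closest technique is that of Potechin and Xu [18], who use free independence of graph matrices to determine the Lovász number of a random graph; see also [19]. Speicher and Wendel [20] treat one entrywise nonlinearity applied to invariant matrices. The additional ingredients here are the splitting in Theorem 5.1 and the passage from approximate to exact recovery.

## IV. Why the results hold: main ideas of our proof

Apart from a constant, every matrix that the algorithms produce splits into two orthogonal parts. The *block* part looks like white Gaussian noise to matrix steps. The *chain* part has Gaussian entries and contains $L$. Neither part is truly a Gaussian matrix, but each passes one family of tests.

An entrywise step therefore cannot beat $e_2$, and a matrix step cannot beat $e_1$. This gives Theorem 2.3.

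A dual certificate for (1) must satisfy a spectral constraint and an entrywise constraint. The first bounds its block part by $a(t)$. The second bounds the rest of its chain part, orthogonal to $L$, by $\mathbb Ez\omega$. Pythagoras' theorem then produces $\Psi$.

This yields a certificate only up to a small average error, which could hide a failure on a few rows. We remove the error by setting aside a small random set of clean entries and using an inequality for the nuclear norm.

## V. Proving Theorems 2.3 and 2.4

### A. Interleaving entrywise and matrix steps

Let $U$ be $\Phi L$ with its nonzero singular values replaced by one. Put $Q_1=\Phi-UU'$ and $Q_2=I-U'U$. These are independent uniformly random projectors of ranks $n-k-r_{\rm ch}$ and $d-r_{\rm ch}$.

We generate everything from independent standard normals. Write $Y_{ij}$ as a function of $L_{ij}$ and a Gaussian vector $\xi_{ij}$ of fixed dimension, which also holds any auxiliary randomness. Write $[a_1,\dots,a_d]=\Lambda^{1/2}A$, and let $[P_*,P_{\rm new}]$ be the polar factor of a Gaussian matrix $G_0$. For a small constant $t$, outside an event of probability $e^{-cn}$,
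$$[P_*,P_{\rm new}]=S_t(G_0/\sqrt n)/t,\qquad A=S_{\sqrt n/t}(A),\qquad U=S_t(\Phi L/\sqrt n)/t.\tag2$$
We use the right-hand sides as definitions when convenient. This changes no limit below.

Call a random matrix *regular* if it is a Lipschitz function of the Gaussians, in Frobenius norm with a constant independent of $n$, and is equivariant under row and column permutations. By (2), $L$ is regular. Matrix steps preserve regularity.

For sequences of random $n\times d$ matrices define
$$\|M\|_{\rm av}^2=\limsup\frac{\mathbb E\|M\|_F^2}{nd},\qquad \langle M,M_1\rangle_{\rm av}=\lim\frac{\mathbb E\langle M,M_1\rangle}{nd}.$$
We identify sequences at distance zero.

**Theorem 5.1.** There are closed subspaces $\mathcal B$ and $\mathcal C$ with the following properties. The inner product exists on $\mathcal H=\mathbb R\mathbf 1\oplus\mathcal B\oplus\mathcal C$, and the sum is orthogonal. The coordinates of $\xi$ lie in $\mathcal B$. Also $L\in\mathcal C$, $\|L\|_{\rm av}=1$ and $\mathcal C\ne\mathbb RL$.

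**(E)** Let $\psi(x,\ell,\xi)$ be measurable and uniformly Lipschitz in $x\in\mathbb R^m$, with $\psi(0,\cdot,\cdot)$ of at most linear growth.

- If all $M_i\in\mathcal H$, then $\psi(M,L,\xi)\in\mathcal H$.
- If all $M_i\in\mathcal C$, then $\psi(M,L,\xi)\in\operatorname{span}(\mathbf 1,L,M_1,\dots,M_m)+\mathcal B$. Inner products of such matrices are computed by replacing the entries of $(L,M)$ with a centered Gaussian vector that has the same Gram matrix and is independent of $\xi$.

**(M)** Let $F$ be a matrix step, which may also use $L/\sqrt n$, $U$, $Q_1$ and $Q_2$.

- If all $M_i\in\mathcal H$, then $F(M)\in\mathcal B+\mathcal C$, and $F(M)$ does not depend on the $\mathbf 1$-components of the $M_i$.
- If $M_i=m_iL+B_i$ with $B_i\in\mathcal B$, then $F(M)\in\operatorname{span}(B_i)+\mathcal C$. Inner products among such matrices, $L$ and the $B_i$ are computed by replacing the $B_i$ with linear combinations of independent Gaussian matrices that have the same Gram matrix.
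- If $M\in\mathcal B+\mathcal C$, then $S_{t\sqrt n}(M)\to M$ as $t\to\infty$.

The proof is in Appendix A. By the Gaussian replacement in (M),
$$S_{t\sqrt n}(B)=B\quad\text{for }B\in\mathcal B\text{ and }t>(1+\sqrt\gamma)\|B\|_{\rm av}.\tag3$$
Likewise, a large enough clipping fixes any given element of $\mathbb RL+\mathcal B$.

### B. Proof of Theorem 2.3

*Properties of $\varphi_i$.* Both $e_i$ are positive. For $e_2$ this follows from $e_2(0)>0$. For $e_1$ it holds even if $P$ is revealed, since the $a_t$ are Gaussian. Linear estimation gives $\varphi_i\ge0$.

Using auxiliary noise, an observation with signal-to-noise ratio $x+\delta$ can be split into two with independent noises and ratios $x$ and $\delta$. Combine the best estimate from the first linearly with the second. This gives $1/e_i(x+\delta)\ge1/e_i(x)+\delta$, so $\varphi_i$ is nondecreasing.

Each $e_i$ is an infimum of continuous functions, so $\varphi_i$ is lower semicontinuous and hence left-continuous. It follows that $s_j$ and $p_j$ are nondecreasing, and that they stay bounded exactly when $\varphi_1(\varphi_2(s))\le s$ for some $s$. This proves the last claim.

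*Lower bound.* For a finite-dimensional $\mathcal V\subset\mathcal H$, define $\operatorname{snr}\mathcal V$ by $\operatorname{dist}^2(L,\mathcal V)=1/(1+\operatorname{snr}\mathcal V)$. It is the supremum of $m^2/\|D\|_{\rm av}^2$ over $mL+D\in\mathcal V$ with $D\perp L$. If $\mathcal S\subset\mathcal C$ and $\mathcal P\subset\mathbb RL+\mathcal B$, their noise parts are orthogonal. By Cauchy–Schwarz,
$$\operatorname{dist}^2(L,\ \mathbb R\mathbf 1+\mathcal S+\mathcal P)=\frac1{1+\operatorname{snr}\mathcal S+\operatorname{snr}\mathcal P}.\tag4$$

We claim that after $j$ steps of any algorithm there are such spaces with four properties:

1. Every computed matrix lies in $\mathbb R\mathbf 1+\mathcal S+\mathcal P$.
2. Every element of $\mathcal P$ is an entrywise step applied to elements of $\mathcal S$ and the auxiliary matrices.
3. Every element of $\mathcal S$ is a matrix step applied to elements of $\mathcal P$.
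4. $s:=\operatorname{snr}\mathcal S\le s_j$ and $p:=\operatorname{snr}\mathcal P\le p_j$.

Initially $\mathcal S=0$ and $\mathcal P$ is spanned by the auxiliary matrices.

Suppose that the next step is entrywise. By 1 and 2, its output is an entrywise function of $\mathcal S$, $Y$ and auxiliary noise. By (E), subtracting an element of $\mathbb R\mathbf 1+\mathcal S$ leaves an element of $\mathbb RL+\mathcal B$. Add it to $\mathcal P$.

Every element of $\mathbb R\mathbf 1+\mathcal S+\mathcal P$ is still such an entrywise function. By (E), an entry of $\mathcal S$ carries the same information as $\sqrt s\ell+z$. So (4) is at least $e_2(s)$, which means $\operatorname{snr}\mathcal P\le\varphi_2(s)\le p_j$.

Suppose instead that the next step is a matrix step. By 1, 3 and the remark after (3), its output is a matrix step applied to $\mathcal P$. By (M), subtracting an element of $\mathcal P$ leaves an element of $\mathcal C$. Add it to $\mathcal S$.

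If nonzero, $\mathcal P$ has a basis $\sqrt pL+B_0,B_1,\dots$ with orthonormal $B_i\in\mathcal B$. By the Gaussian replacement in (M), (4) is at least $e_1(p)$. So $\operatorname{snr}\mathcal S\le\varphi_1(p)\le s_{j+1}$.

The claim follows, and (4) bounds the error below by $e_*$.

*Upper bound.* Suppose that we have computed $R\in\mathcal C$ with ratio $s$. By (E) and the density of bounded Lipschitz functions in $L^2$, some entrywise step has error arbitrarily close to $e_2(s)$. Write its output as $m\mathbf 1+\alpha R+B$ with $B\in\mathbb RL+\mathcal B$. The constants $m,\alpha$ do not depend on $n$, so $B$ is computable. By (4), its ratio is at least $\varphi_2(s)-\varepsilon$.

In the same way, (M) turns $B$ with ratio $p$ into an element of $\mathcal C$ with ratio at least $\varphi_1(p)-\varepsilon$. Here we also subtract multiples of any auxiliary matrices used. By left-continuity we get arbitrarily close to each $p_j$. The error is then arbitrarily close to $e_1(p_j)=1/(1+s_{j+1}+p_j)$, which tends to $e_*$. ∎

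### C. The main lemmas needed for Theorem 2.4

For $\eta\in[0,1)$ define
$$K_1^\eta=\{\sqrt n\,U+Q_1WQ_2:\|W\|\le(1-\eta)\sqrt n\},\qquad K_1=K_1^0,$$
$$K_2=\{W:\|W\|_\infty\le\tau,\ W_{ij}=\tau\operatorname{sgn}X_{ij}\text{ if }X_{ij}\ne0\}.$$
The subdifferential of (1) at $L$ is $K_1-K_2$. So $L$ is a solution exactly when $K_1\cap K_2\ne\emptyset$. Moving from $L$ to $L+H$ raises the objective by at least
$$D(H)=h_{K_1}(H)+h_{K_2}(-H).$$
We write $N(H)=\sqrt n\|H\|_*+\|H\|_1$.

Every $W\in K_1$ has $\langle W,L\rangle=\sqrt n\|\Phi L\|_*$ and $\|W\|\le\sqrt n$. Hence $\langle W,L\rangle_{\rm av}=\chi$ and $\langle W,\mathbf 1\rangle_{\rm av}=0$.

The projection onto $K_1$ is $\Pi_1(M)=\sqrt nU+S_{\sqrt n}(Q_1MQ_2)$. For a unit $Z\in\mathcal B$, (M) and the Marchenko–Pastur law give
$$\Pi_1(tZ)=\chi L+a(t)Z+D_1,\qquad D_1\in\mathcal C,\quad D_1\perp L,\qquad \|\Pi_1(tZ)\|_{\rm av}^2=u(t).\tag5$$

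**Lemma 5.2.** Let $K$ be a product of intervals whose endpoints are measurable functions of $(L_{ij},\xi_{ij})$ of at most linear growth. Let $E$ be the element of $K_1^\eta-K$ with least Frobenius norm. Then $E\in\mathcal H$. It is a limit of differences $W_1-W_2$, with $W_1\in K_1^\eta$ and $W_2\in K$ both in $\mathcal H$. If the endpoints are Lipschitz, $W_1$ and $W_2$ can be taken regular, with membership in the two sets holding whp.

*Proof.* Alternate the two projections, starting at $\sqrt nU$. This is projected gradient descent for $\frac12\operatorname{dist}^2(\cdot,K)$ on a set of diameter $O(n)$. After $j$ rounds the difference $E_j\in K_1^\eta-K$ therefore satisfies
$$\|E_j-E\|_F^2\le\|E_j\|_F^2-\|E\|_F^2\le Cn^2/j .$$

Projection onto $K$ is covered by (E). If $\Pi$ projects onto a convex set of matrices with operator norm $O(\sqrt n)$, then
$$\|\Pi(M+m\mathbf 1)-\Pi(M)\|_F^2\le\langle\Pi(M+m\mathbf 1)-\Pi(M),m\mathbf 1\rangle=O(n^{3/2}).\tag6$$
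So the projection onto $K_1^\eta$ ignores $\mathbf 1$. By (M), on $\mathcal H$ it is the limit as $t\to\infty$ of the matrix steps $M\mapsto\Pi(S_{t\sqrt n}M)$. Using these steps with $t$ large gives all the claims. ∎

**Lemma 5.3.** If $\Psi>1$, there is $c_0>0$, depending only on the model and $\tau$, such that
$$\liminf\ \mathbb ED(H)/(nd)\ge c_0\|H\|_{\rm av}\quad\text{for all }H\in\mathcal H .$$

*Proof.* Choose $t<\infty$ and $\omega$ with ratio above one. Ornstein–Uhlenbeck smoothing in $z$ preserves admissibility, so we may take $\omega$ Lipschitz in $z$. We may also take $a_2:=\mathbb Ez\omega\ge0$. Put
$$a_1=a(t),\qquad b_1^2=u(t)-\chi^2-a_1^2,\qquad b_2^2=\mathbb E\omega^2-\chi^2-a_2^2 .$$
The ratio exceeds one exactly when $a_1>b_2$ and $a_2>b_1$.

Write $H=m_0\mathbf 1+m_1L+x_1Z_1+x_2Z_2$ with $x_i\ge0$, where $Z_1\in\mathcal B$ and $Z_2\in\mathcal C$ are unit and $Z_2\perp L$. Test $h_{K_1}$ with $\Pi_1(tZ_1)$, and test $h_{K_2}$ with $\omega(L,\operatorname{sgn}X,-Z_2)$. By (5) and (E), the lower limit is at least
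$$(\chi m_1+a_1x_1-b_1x_2)+(-m_0\mathbb E\omega-m_1\mathbb E\ell\omega+a_2x_2-b_2x_1).\tag7$$
This equals $(a_1-b_2)x_1+(a_2-b_1)x_2$.

It remains to gain a multiple of $|(m_0,m_1)|$. Since $a_2>0$, the mean $\bar\omega=\mathbb E[\omega\mid\ell,\varsigma]$ has $|\bar\omega|<\tau$ with positive probability. Consider the pairs $(\mathbb Ev,\mathbb E\ell v)$ over functions $v(\ell,\varsigma)$ with $|v|\le\tau-|\bar\omega|$. They form a symmetric convex set. Since $\ell$ has no atoms, this set contains a disc of some radius $\delta>0$.

Choose $v$ whose pair has length $\delta$ and points along $-(m_0,m_1)$. Replace $\omega$ by $(1-\lambda)\omega+\lambda(\bar\omega+v)$. Then (7) gains $\lambda\delta|(m_0,m_1)|$, while $a_2$ and $b_2$ change by at most $2\tau\lambda$. A small fixed $\lambda$ finishes the proof. ∎

The next three lemmas are proved in Appendix B.

**Lemma 5.4.** If $E\in\mathcal H$ is regular and $\|E\|_{\rm av}<\varepsilon$, then whp $|\langle E,H\rangle|\le C\varepsilon N(H)$ for all $H$. The constant $C$ depends only on $\gamma$.

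**Lemma 5.5.** For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $\Delta(\ell,\xi)\in[0,2\tau]$ has mean at most $\delta$, then for large $n$, with probability at least $1-\varepsilon$, we have $\langle\Delta(L,\xi),|H|\rangle\le\varepsilon N(H)$ for all $H$.

**Lemma 5.6.** For every $\zeta>0$ there is $C_1$ such that, for large $n$, with probability at least $1-\zeta$,
$$N(H)\le C_1\big(\sqrt n\|Q_1HQ_2\|_*+\|H\|_1\big)\quad\text{for all }H .$$

### D. Proof of Theorem 2.4, part 1

Take $\eta>0$ below $\inf_\ell\Pr(\varsigma=0\mid\ell)$. Generate the outlier signs in two stages. First draw them with both nonzero probabilities divided by $1-\eta$, and let $K_2^\circ$ be the resulting set. Then declare clean all entries of an independent Bernoulli$(\eta)$ set $\Gamma$. This gives the correct law.

Let $G$ be an independent Gaussian matrix. For $\vartheta\in(0,1]$ put
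$$D_0(H)=h_{K_1^\eta}(H)+(1-\vartheta\eta)\,h_{K_2^\circ}(-H).$$

*Step 1: an approximate certificate.* We show that, for $\eta$ small enough and any fixed $\vartheta,\varepsilon>0$, whp
$$\eta\langle G,H\rangle\le D_0(H)+\varepsilon N(H)\quad\text{for all }H.\tag8$$

Mollify the endpoints of $(1-\vartheta\eta)K_2^\circ$ to get a box $\tilde K$ with Lipschitz endpoints. Let $\Delta$ be the larger of the two endpoint errors. Its mean can be made as small as we like.

The Hausdorff distance between $K_1-K_2$ and $K_1^\eta-(\tilde K+\eta G)$, divided by $\sqrt{nd}$, has limiting root mean square at most $C\sqrt\eta+C\sqrt{\mathbb E\Delta}$. Make this less than $c_0$. By Lemma 5.3, the support function of the second set has nonnegative lower limit on $\mathcal H$.

Let $E$ be the least element of the second set. At $H=-E$ the support function equals $-\|E\|_F^2$. Since $E\in\mathcal H$ by Lemma 5.2, we get $\|E\|_{\rm av}=0$.

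Lemmas 5.2 and 5.4 now give, whp, matrices $W_1\in K_1^\eta$ and $W_2\in\tilde K$ such that
$$|\langle W_1-W_2-\eta G,H\rangle|\le\varepsilon N(H)/2\quad\text{for all }H.$$
Also $\langle W_1-W_2,H\rangle\le D_0(H)+\langle\Delta,|H|\rangle$. Lemma 5.5 bounds the last term by $\varepsilon N(H)/2$, with a failure probability that we can make arbitrarily small. Statement (8) does not involve $\Delta$, so it holds whp.

*Step 2: using the reserved entries.* Condition on everything except $G$ and $\Gamma$. The right side of (8) is the support function of a compact convex set $\mathcal M$, and (8) says $\eta G\in\mathcal M$. So whp the conditional probability that $\eta G\in\mathcal M\cap(-\mathcal M)$ exceeds $1/2$.

By (F3), the polar $\mathcal K$ of $\mathcal M\cap(-\mathcal M)$ then has Gaussian width at most $C/\eta$. The gauge of $\mathcal K$ is at most $D_0+\varepsilon N$.

Let $h_{ij}$ be the support function of the $(i,j)$ interval of $K_2^\circ$, and put $g_{ij}(x)=\tau|x|-h_{ij}(-x)$. This function is nonnegative, positively homogeneous and $2\tau$-Lipschitz. Define
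$$T(H)=\sum_{i,j}\big(1_{(i,j)\in\Gamma}-\eta\big)\,g_{ij}(H_{ij}).$$
By (F2), $\mathbb E\sup_{\mathcal K}|T|\le C\tau/\eta$. Fix $\zeta>0$ and choose $\vartheta\le\eta\zeta/(C\tau)$, which does not depend on $\varepsilon$. By Markov's inequality and homogeneity, with probability at least $1-\zeta-o(1)$,
$$\vartheta|T(H)|\le D_0(H)+\varepsilon N(H)\quad\text{for all }H.\tag9$$

*Step 3: conclusion.* Since $g_{ij}\ge0$,
$$h_{K_2}(-H)\ge h_{K_2^\circ}(-H)+\vartheta\sum_\Gamma g_{ij}(H_{ij})=(1-\vartheta\eta)h_{K_2^\circ}(-H)+\vartheta\eta\tau\|H\|_1+\vartheta T(H).$$
Also $h_{K_1}(H)=h_{K_1^\eta}(H)+\eta\sqrt n\|Q_1HQ_2\|_*$. Adding these and using (9),
$$D(H)\ge\eta\sqrt n\|Q_1HQ_2\|_*+\vartheta\eta\tau\|H\|_1-\varepsilon N(H).$$

Take $\varepsilon=\eta\min(1,\vartheta\tau)/(2C_1)$. By Lemma 5.6, $D(H)\ge\varepsilon N(H)$ for all $H$, with probability at least $1-2\zeta-o(1)$. As $\zeta$ is arbitrary, $L$ is whp the unique solution.

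Adding $V$ to the data changes the objective by at most $\tau\|V\|_1$ everywhere. Hence $\varepsilon N(\hat L-L)\le2\tau\|V\|_1$. ∎

### E. Proof of Theorem 2.4, part 2

Let $E$ be the least element of $K_1-K_2$. We first show that $\|E\|_{\rm av}=0$ implies $\Psi\ge1$.

Take pairs $W_1,W_2$ from Lemma 5.2 whose distance tends to zero. Write $W_1=\chi L+x_1Z_1+x_2Z_2$ as in Lemma 5.3. Pass to a subsequence along which $x_1,x_2$ converge, and keep the same names for the limits. Put $w=\chi^2+x_1^2+x_2^2$. Since $W_1\in K_1$, we have $w\ge u(0)$.

The matrix $\Pi_1(tZ_1)$ maximizes $\langle Z_1,W\rangle-\|W\|_F^2/(2t)$ over $K_1$. So (5) gives
$$x_1\le a(t)+\frac{w-u(t)}{2t}\quad\text{for all }t\in(0,\infty).$$
Choose $t$ with $u(t)=\min(w,u(\infty))$, passing to a limit if $t$ is $0$ or $\infty$. Then $a(t)\ge x_1$ and $u(t)\le w$.

By (E), the functional $\psi\mapsto\langle W_2,\psi(L,\operatorname{sgn}X,Z_2)\rangle_{\rm av}$ extends to $L^2(\ell,\varsigma,z)$ with norm at most $\|W_2\|_{\rm av}$. Let $\omega$ represent it. Testing with $\psi\ge0$ shows that $|\omega|\le\tau$, and that $\omega=\tau\varsigma$ when $\varsigma\ne0$.

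Along the sequence, $(\mathbb E\omega,\mathbb E\ell\omega,\mathbb Ez\omega)\to(0,\chi,x_2)$. A weak limit point is therefore admissible, with $\mathbb Ez\omega=x_2$ and $\mathbb E\omega^2\le w$. Thus $\Psi\ge1$.

So $\Psi<1$ forces $\|E\|_{\rm av}>0$. Mollify the endpoints of $K_2$ and apply Lemma 5.2. This approximates $\operatorname{dist}(K_1,K_2)/\sqrt{nd}$ in mean square, to any accuracy, by the normalized Frobenius norm of a regular matrix. The latter has variance $O(n^{-2})$ by Gaussian concentration. Hence the normalized distance tends in probability to $\|E\|_{\rm av}$, and $K_1\cap K_2=\emptyset$ whp. ∎

## VI. Conclusions and Future Work

For random subspaces of linear dimension and any entrywise channel, we found the exact-recovery threshold of PCP and modified-PCP, and the best error of any thresholding–SVD algorithm. For occlusions the two limits are far apart.

Three questions remain open. The first is to allow outliers that are correlated in space and time. The second is to extend the lower bound of Theorem 2.3 to all low-degree polynomials. The third is to turn the vanishing error of Algorithm 1 into exact recovery.

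## Appendix A. Proof of Theorem 5.1

*Diagrams.* Split the indices into *classes*: rows, columns, and the groups of Model 1.1. Each class has size proportional to $n$. A pair $e$ of indices from different classes carries an independent Gaussian vector $g_e$ of fixed dimension. It consists of the corresponding entries of $\xi$, $G_0$ or $A$.

A *diagram* is a finite simple graph with distinct left and right terminals, in which every vertex lies on a simple path between the terminals. Each vertex has a class. Each edge carries a nonconstant orthonormal Hermite polynomial $h_e$. If $\alpha$ has $v$ nonterminal vertices, set
$$M_\alpha(i,j)=n^{-v/2}\sum_\phi\prod_e h_e(g_{\phi(e)}).$$
The sum is over injective class-preserving labelings that send the terminals to $i,j$.

A diagram is a *block* if no nonterminal vertex separates its terminals. Otherwise it is a *chain*, that is, a series composition of at least two blocks. Let $\mathcal B$ and $\mathcal C$ be the closed spans of the row-to-column blocks and chains. Entries of diagrams have mean zero, and entries of non-isomorphic diagrams are orthogonal. This gives the orthogonal sum.

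A *piece* is a diagram with no edge between its terminals whose nonterminal vertices form a connected graph. Every chain is a piece. Every diagram is a parallel composition of pieces and at most one terminal edge. A parallel composition containing a terminal edge, or at least two pieces, is a block.

**Lemma A.1.** The $(1,1)$ entries of finitely many row-to-column pieces converge, with all moments, to a centered Gaussian vector independent of $\xi_{11}$. A parallel composition equals, in $\|\cdot\|_{\rm av}$, the entrywise Wick product of its pieces times its terminal polynomial.

*Proof.* Expand $\mathbb E\prod_sM_{\alpha_s}(1,1)$. In a nonzero term each labeled edge occurs in at least two diagrams, and hence so does each nonterminal label. By the normalization, only terms in which each such label occurs exactly twice survive in the limit.

The edges at such a label must then agree in its two diagrams, with equal polynomials. By connectivity, whole pieces are matched isomorphically. So the limit is the expectation of the terminal polynomials, times a sum of products of covariances. The sum runs over pairings of pieces with no pair inside one $\alpha_s$.

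These are the moments of Gaussian Wick products (F6), which proves the first claim. Expanding the mean square of the difference proves the second. ∎

Put $N_\alpha=M_\alpha/\sqrt n$. For blocks $b,\tilde b$ let $\operatorname{cov}(b,\tilde b)=\lim\mathbb EM_b(i,j)M_{\tilde b}(j,i)$ for $i\ne j$. It is zero if the classes do not match.

**Lemma A.2.** List the blocks of $\alpha_1,\dots,\alpha_m$ in order as $b_1,\dots,b_q$. Then $n^{-1}\mathbb E\operatorname{tr}(N_{\alpha_1}\cdots N_{\alpha_m})$ converges to a sum over the noncrossing pairings of the blocks with no pair inside one $\alpha_s$. The weight of a pairing is the product of its covariances, times the limiting (class size)$/n$ for each of its $q/2+1$ regions.

*Proof.* Let $V=\sum_s(|b_s|-1)$, where $|b_s|$ counts vertices. The normalizing factor is $n^{-1-V/2}$. Consider a labeling with nonzero expectation, in which $b_s$ runs from label $i_{s-1}$ to $i_s$, and $i_q=i_0$. Every edge, and hence every label, occurs in at least two blocks.

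Call a vertex of $b_s$ *new* if its label first occurs there, *final* if its label last occurs there, and *kept* otherwise. Always count $i_0$ as kept. The left terminal is not new, the right terminal is not final, and no edge joins a new vertex to a final one. So every path between the terminals contains a kept vertex.

If $b_s$ has $k_s\ge1$ kept vertices, then
$$2(\#\text{labels}-1)=\sum_s(|b_s|-k_s)\le V .$$
Only labelings with all $k_s=1$ survive. The kept vertex then lies on every terminal path, so it is a terminal.

Deleting one terminal leaves a diagram connected. So if the left terminal is kept, all other vertices are new, and we say that $b_s$ *opens*. If the right terminal is kept, all others are final, and $b_s$ *closes*. Each edge thus occurs exactly twice, first in an opening block and then in a closing block.

We claim that the edges seen exactly once in $b_1,\dots,b_s$ form a series composition of opening blocks from $i_0$ to $i_s$. Call it the stack. An opening block extends the stack.

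A closing block $b_s$ lies in the stack and contains every stack edge at its final labels. It therefore contains the whole component of $i_{s-1}$ in the stack with $i_s$ deleted. All labels in this component are final, so it does not contain $i_0$. Hence $i_s$ is $i_0$ or a junction of the stack, and $b_s$ is the entire part of the stack after $i_s$. Since $b_s$ is a block, this part is just the last opening block. The claim follows.

Surviving labelings thus correspond to noncrossing pairings with an isomorphism for each pair. Paired blocks share two labels, so injectivity forbids a pair inside one $\alpha_s$. Conversely, without such pairs each $\alpha_s$ consists of closing blocks followed by opening blocks, and its labels are distinct. Counting the labelings gives the weights. ∎

*Products.* Let $\alpha$ be a block $b_1$ followed by $\alpha^-$, and let $b\alpha$ denote series composition. Then
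$$N_bN_\alpha=N_{b\alpha}+c_b\operatorname{cov}(b,b_1)\,N_{\alpha^-},\qquad N_\emptyset=I,\tag{10}$$
where $c_b$ is the limiting (class size)$/n$ of the right terminal of $b$.

Identity (10) holds inside every limiting trace. Indeed, the pairings that do not join $b$ to $b_1$ give the first term, since joining $b$ to a later block of $\alpha$ would force a pair inside $\alpha$. The remaining pairings give the second term. In particular, (10) holds in normalized mean square, also after multiplication by other diagrams.

By induction, every diagram is a polynomial in blocks. Conversely, every polynomial in given blocks is a linear combination of series compositions of them.

*Proof of (M).* By Lemma A.2, the limiting moments of a polynomial $T$ in blocks grow at most exponentially. Its expected singular value distribution therefore converges, with all moments, to a compactly supported law. Two facts follow. By Weierstrass' theorem, $S_t(T)$ is approximable in normalized mean square by polynomials $Tp(T'T)$. For large $t$, the difference $T-S_t(T)$ vanishes in the normalized Schatten 4-norm.

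Now consider matrices of bounded operator norm that are approximable by polynomials. This class is closed under linear combinations and, since $S_t$ is 1-Lipschitz, under clipping. It is also closed under products. If $T_1,T_2$ approximate $F_1,F_2$, write
$$F_1F_2-T_1T_2=F_1(F_2-T_2)+(F_1-T_1)S_t(T_2)+(F_1-T_1)(T_2-S_t(T_2)).$$
Choose $T_2$, then $t$, then $T_1$. The last term vanishes by Hölder's inequality.

By (2), the class contains $\Phi$, $L/\sqrt n$, $U$, $Q_1$ and $Q_2$, as limits of polynomials in the submatrices of $G_0$ and $A$. None of these submatrices runs from rows to columns, so (10) gives $L\in\mathcal C$. A path of three $\xi$-edges shows that $\mathcal C\ne\mathbb RL$.

Matrix steps are Lipschitz, and they ignore $\mathbf 1$ by (6). So we may take the inputs to be finite combinations of diagrams. The first and third claims of (M) then follow from the preceding paragraphs and (10).

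In the second claim, $F$ is approximable by polynomials in the $B_i$, $G_0$ and $A$. By the multilinear form of (10), the only row-to-column terms of length one are multiples of the $B_i$. All other terms are chains.

By Lemma A.2, the mixed moments depend on the $B_i$ only through their Gram matrix. They therefore agree with those of the Gaussian replacement, which consists of single edges. The approximation errors are controlled by these moments, so the inner products agree too.

*Proof of (E).* The pair $(L_{11},\xi_{11})$ converges to a standard Gaussian vector in total variation, because $L_{11}$ is Gaussian given $P$ with variance tending to one. By Lemma A.1, the squared entries of elements of $\mathcal H$ are asymptotically uniformly integrable. We may thus cut $\psi$ off outside a compact set and mollify it in $(\ell,\xi)$, at an arbitrarily small cost in $\|\cdot\|_{\rm av}$. So we may assume that $\psi$ is jointly Lipschitz.

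Next replace $L$ and the $M_i$ by finite combinations of diagrams. By Lemma A.1, the result is a continuous function, of polynomial growth, of $\xi$ and finitely many pieces. Approximate it by a polynomial in $L^2$ of the limiting Gaussian law. Convergence of moments transfers the error bound to $\|\cdot\|_{\rm av}$.

Expand the polynomial in Wick products. The constant term is a multiple of $\mathbf 1$. The terms that are linear in the pieces and free of $\xi$ are combinations of pieces. All other terms are blocks, by Lemma A.1. This proves the first claim.

If all $M_i\in\mathcal C$, perform the expansion in the asymptotically Gaussian variables $(L,M)$ themselves. The linear terms then lie in their span, and the inner products are Gaussian expectations. ∎

## Appendix B. Proofs of Lemmas 5.4–5.6

*Proof of Lemma 5.4.* Write $E=m\mathbf 1+B+xZ$, where $Z\in\mathcal C$ is unit and $|m|$, $\|B\|_{\rm av}$, $|x|$ are below $\varepsilon$. Let $\psi(z)$ be the truncation of $z$ to $[-1,1]$, divided by $\Pr(|z|<1)$. Then $|\psi|<2$ and $\mathbb Ez\psi(z)=1$. By (E), $Z-\psi(Z)$ lies in $\mathcal B$ and has norm below 2.

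By (3), $E$ is therefore at $\|\cdot\|_{\rm av}$-distance zero from the deterministic convex set
$$\mathcal T=\{\|W\|_\infty\le3\varepsilon\}+\{\|W\|\le3(1+\sqrt\gamma)\varepsilon\sqrt n\}.$$
Elements of $\mathcal T$ satisfy the required bound. Let $R$ be $E$ minus its projection onto $\mathcal T$. Then $R$ is regular, say $K$-Lipschitz, and $\|R\|_{\rm av}=0$. By exchangeability and Gaussian concentration, the largest row or column norm $R_{\max}$ has mean $o(\sqrt n)$.

Choose a smooth $f$ with $0\le f'\le1$, $f=0$ on $[-\varepsilon,\varepsilon]$, and $|f(x)-x|\le2\varepsilon$. Apply (F1) to the entrywise function $f(R)$. The derivative of $R$ in an independent Gaussian direction is conditionally Gaussian with covariance at most $K^2I$. Jensen's inequality and (F4) give
$$\mathbb E\|f(R)-\mathbb Ef(R)\|\le CK\,\mathbb E\|f'(R)\circ G\|\le CK\big(\mathbb ER_{\max}/\varepsilon+\sqrt{\log n}\big)=o(\sqrt n).$$
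By exchangeability, $\mathbb Ef(R)=o(1)\mathbf 1$. So whp $R$ is the sum of a matrix with entries at most $3\varepsilon$ and a matrix with operator norm at most $\varepsilon\sqrt n$. ∎

*Proof of Lemma 5.5.* Condition on $P$. Whp the entries of $L$ have variances uniformly close to one, so every entry of $\Delta(L,\xi)$ has mean at most $2\delta$. The covariance of $L$ is then at most a constant $K\ge1$ times its diagonal.

A variable in $[0,2\tau]$ with mean at most $2\delta$ is sub-Gaussian after centering, with a constant $\sigma_\delta$ that tends to zero with $\delta$. Apply (F5) to the functions $\ell\mapsto\mathbb E_\xi e^{H_{ij}\Delta(\ell,\xi)}$, and then Jensen's inequality. This gives
$$\mathbb Ee^{\langle H,\Delta-\mathbb E\Delta\rangle}\le e^{K\sigma_\delta^2\|H\|_F^2}\quad\text{for all }H.$$
The set $\{N\le1\}$ has Gaussian width at most $\mathbb E\|G\|/\sqrt n=O(1)$. By (F2), $\mathbb E\sup_{N(H)\le1}\langle\Delta,|H|\rangle\le2\delta+C\sigma_\delta$. Markov's inequality finishes the proof. ∎

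*Proof of Lemma 5.6.* Let $A_1$ be an $m\times n$ Gaussian matrix with $cn\le m\le n$, and put $b=m/(8n)$. We first show that every compact set $\mathcal K\ni0$ of matrices with $n$ rows satisfies
$$\mathbb E\sup_{H\in\mathcal K}\big(b\sqrt n\|H\|_*-\|A_1H\|_*\big)\le Cw(\mathcal K).\tag{11}$$

To bound $\mathbb E\|A_1H\|_*$ below, we may take $H$ square, diagonal and nonnegative. Then $\|A_1H\|_*\ge\langle A_1H,A_1\rangle/\|A_1\|$. By symmetry of the columns and Cauchy–Schwarz,
$$\mathbb E\|A_1H\|_*\ge\|H\|_*\frac{(\mathbb E\|A_1\|_F)^2}{n\,\mathbb E\|A_1\|}\ge2b\sqrt n\|H\|_* .$$

Stack $A_1$ on top of $b\sqrt nI$ to get $\tilde A$, and put $f_H=\|\tilde AH\|_*$. Since
$$\|A_1H\|_*\le f_H\le\|A_1H\|_*+b\sqrt n\|H\|_*,$$
the quantity inside the supremum in (11) is at most $\mathbb Ef_H-f_H$.

As $\tilde A$ is injective, $f_H$ is smooth. Its gradient in $\tilde A$ is
$$\operatorname{polar}(\tilde AH)\,H'=(\tilde AHH'\tilde A')^{1/2}(\tilde A^\dagger)'.$$
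By (F6), this is Lipschitz in $H$ with constant $\sqrt2\|\tilde A\|/(b\sqrt n)$, and it vanishes at $H=0$. The mean of this constant is bounded. Applying (F1) to $(f_H)_{H\in\mathcal K}$, and then (F2), proves (11).

Fix $\delta>0$. By (F4) there is $T$ such that truncating the entries of a Gaussian matrix at $T$ changes it by at most $\delta\sqrt n$ in expected operator norm. Therefore
$$\mathcal K=\{H:\delta\sqrt n\|H\|_*+T\|H\|_1\le1\}$$
has width at most 2.

Realize $Q_1,Q_2$ as the projectors onto the row spaces of independent Gaussian matrices $A_1,A_2$. Apply (11) to $A_1$ and $\mathcal K$. Apply it again to $A_2$ and $\{(A_1H)'/\sqrt n:H\in\mathcal K\}$, whose width is at most $2\|A_1\|/\sqrt n$. Note that $\|A_1HA_2'\|_*\le\|A_1\|\|A_2\|\|Q_1HQ_2\|_*$.

By Markov's inequality and homogeneity, with probability at least $1-\zeta$,
$$\sqrt n\|H\|_*\le C\sqrt n\|Q_1HQ_2\|_*+\frac C\zeta\big(\delta\sqrt n\|H\|_*+T\|H\|_1\big)\quad\text{for all }H.$$
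Here $C$ does not depend on $\delta$. Take $\delta=\zeta/(2C)$. ∎

## Appendix C. Preliminaries

The Gaussian width of a set is $w(\mathcal K)=\mathbb E\sup_{H\in\mathcal K}\langle G,H\rangle$.

**(F1)** (Pisier [21].) If $F$ is a Lipschitz map into a finite-dimensional normed space and $g,\tilde g$ are independent standard Gaussian vectors, then $\mathbb E\|F(g)-\mathbb EF\|\le\frac\pi2\mathbb E\|DF(g)\tilde g\|$.

**(F2)** (Talagrand and Sudakov–Fernique [22].) Suppose $\mathbb Ee^{\langle x,W\rangle}\le e^{\sigma^2\|x\|_2^2}$ for all $x$. If $F$ is 1-Lipschitz, $F(0)=0$ and $0\in\mathcal K$, then $\mathbb E\sup_{H\in\mathcal K}|\langle W,F(H)\rangle|\le C\sigma w(\mathcal K)$.

**(F3)** [22] The mean of any norm of a centered Gaussian vector is at most an absolute constant times its median.

**(F4)** For an $n\times d$ matrix $B$ with entries in $[0,1]$ and row and column norms at most $b$, $\mathbb E\|B\circ G\|\le C(b+\sqrt{\log(n+d)})$ [23]. For a matrix $W$ with i.i.d. centered entries, $\mathbb E\|W\|\le C(\mathbb EW_{11}^4)^{1/4}\sqrt{n+d}$ [24].

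**(F5)** (Gaussian Hölder inequality [25].) If a centered Gaussian vector $x$ has covariance $\Sigma\preceq K\operatorname{diag}\Sigma$, then $\mathbb E\prod_if_i(x_i)\le\prod_i(\mathbb Ef_i(x_i)^K)^{1/K}$ for all measurable $f_i\ge0$.

**(F6)** For matrices of equal size, $\|(BB')^{1/2}-(DD')^{1/2}\|_F\le\sqrt2\|B-D\|_F$ [26]. The expectation of a product of Gaussian Wick products is the sum of products of covariances over pairings with no pair inside one factor [27].
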